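\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Group}{\mathbf{G}}
\newcommand{\Gbar}{\overline{\mathbf{G}}}
\newcommand{\Gmult}{\mathbb{G}_m}
\newcommand{\kkbar}{\overline{k}}
\newcommand{\Xplus}{X^+}
\newcommand{\Yhat}{\hat{Y}}
\newcommand{\Lhat}{\hat{\Lambda}}
\newcommand{\BBname}{Bia{\l}ynicki-Birula}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Bia{\l}ynicki-Birula decomposition for monoids with zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Jelisiejew and Sienkiewicz
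that the \BBname{} functor of a Kempf monoid is representable. The main point is
that formal $\Gmult$-equivariant maps are given by rational functions with an
explicit denominator. The proof applies to all algebraic monoids with zero and to
all schemes over a field.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $k$. An \emph{algebraic monoid} will mean a
geometrically integral affine monoid scheme of finite type over $k$. Fix an
algebraic monoid $\Gbar$ that has a zero. Its unit group $\Group$ is smooth,
affine and connected. The \emph{\BBname{} decomposition} of a $\Group$-scheme $X$
is the functor on $k$-schemes
\[
    \Xplus(S) := \left\{\Group\mbox{-equivariant morphisms }
    \varphi\colon \Gbar\times S\to X\right\},
\]
where $\Group$ acts on $\Gbar$ by left multiplication and on $S$ trivially.
Restricting $\varphi$ to $0\times S$ defines the \emph{limit map}
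$\pi_X\colon \Xplus\to X^{\Group}$ to the functor of fixed points.

For $\Gbar=\mathbb{A}^1$ this is the functorial form of the decomposition
of~\cite{BB}. In that case representability goes back to Hesselink~\cite{Hesselink}
when $X$ is covered by stable affine opens, and to Drinfeld~\cite{Drinfeld} when
$X$ is an algebraic space of finite type. Linearly reductive groups are treated
in~\cite{JS19, AHR}, and diagonalizable groups over a base
in~\cite{Richarz, Mayeux}. For non-affine $X$ these four papers use equivariant
\'etale charts, whose existence rests on the slice theorems of Alper, Hall and
Rydh.

Call a one-parameter subgroup $\lambda\colon\Gmult\to\Group$ \emph{contracting} if
it extends to a morphism $\mathbb{A}^1\to\Gbar$ with $\lambda(0)=0$. The monoid
$\Gbar$ is \emph{Kempf} if over $\kkbar$ it has a central contracting
one-parameter subgroup. Jelisiejew and Sienkiewicz~\cite[Theorem~1.1]{JS21} proved
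that for $\Gbar$ Kempf and $X$ Noetherian, $\Xplus$ is a scheme, affine and of
finite type over $X^{\Group}$. Theirs is the only proof we know of in this
generality. It has three stages:
\begin{enumerate}[label=(\Roman*)]
    \item\label{step:one} build a candidate for $\Xplus$ from the formal
        neighbourhood of $X^{\Group}$, using Serre subcategories of
        $\Group$-representations,
    \item\label{step:two} algebraize formal $\Group$-linearized coherent sheaves
        on the candidate,
    \item\label{step:three} obtain a morphism from the candidate to $X$ by Tannaka
        duality for quotient stacks, in a form derived from~\cite{HR}.
\end{enumerate}

The purpose of this article is to give a direct proof. It needs neither
centrality nor, for representability, any hypothesis on $X$.

\begin{theorem}\label{thm:main}
    Let $\Gbar$ be an algebraic monoid with zero, for example a Kempf monoid, and
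    let $X$ be any scheme over $k$ with an action of the unit group $\Group$. Then
    $X^{\Group}$ is a closed subscheme of $X$, the functor $\Xplus$ is a scheme,
    and $\pi_X\colon\Xplus\to X^{\Group}$ is affine. If $X$ is locally Noetherian,
    then $\pi_X$ is of finite type.
\end{theorem}

Following~\cite{Drinfeld, JS19, JS21}, we compare equivariant maps with their
formal completions at zero. Two observations shorten the argument.
\begin{itemize}
    \item It is enough to study maps $\Gbar\times S\to X$ that are equivariant for
        one contracting $\Gmult$, since $\Group$-equivariance is a closed
        condition on them. Stage~\ref{step:one} then amounts to writing down
        equations for a graded homomorphism, and no representation of $\Group$
        appears.
    \item A formal $\Gmult$-equivariant map is automatically rational. Take an
        affine open $U\subset X$, which need not be stable. Near the fixed points
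        the action on $U$ is given by fractions whose denominators are powers of
        one function $Q$. Along the formal map, $Q$ becomes a series in two
        variables. Its \emph{diagonal} is a polynomial and is a denominator for
        the formal map itself (Lemma~\ref{lem:diagonal}). The map is thus defined
        on a Zariski neighbourhood of zero, and the action spreads it to all of
        $\Gbar\times S$. This replaces~\ref{step:two} and~\ref{step:three}.
\end{itemize}
To our knowledge the second observation is new even for $\Gbar=\mathbb{A}^1$. That
case is not an input to our proof, and we use no stacks, slice theorems or formal
gluing. Unlike several of the works above, we do not treat algebraic spaces.

For Kempf monoids the only outside results needed are Krull's intersection theorem
and faithfully flat descent, recalled below. For other monoids we also use a
theorem of Putcha to find a contracting subgroup.

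\section{Monoids and equivariant maps}

Products and tensor products without subscript are over $k$, and $k[V]$ is the
coordinate ring of an affine scheme $V$. Formulas such as $f(hz)=hf(z)$ are
identities of morphisms of schemes. No scheme is assumed separated, so the
equalizer of two morphisms is only a locally closed subscheme of the source. We
use descent in the following two forms.
\begin{enumerate}[label=(D\arabic*)]
    \item\label{D:maps} Every scheme is an fppf
        sheaf~\cite[Tag~023Q]{stacks}. In particular, if $P\to Z$ is a smooth
        surjection, then morphisms $Z\to X$ correspond bijectively to morphisms
        $P\to X$ whose two pullbacks to $P\times_Z P$ agree.
    \item\label{D:affine} An fppf sheaf over a scheme $Z$ whose pullback to an
        fppf cover $Z'$ is a scheme affine (resp.~affine of finite type) over $Z'$
        is a scheme affine (resp.~affine of finite type) over
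        $Z$~\cite[Tags~0245, 02KZ]{stacks}.
\end{enumerate}

\subsection{Contracting subgroups}

A reader interested only in Kempf monoids may skip this subsection.

\begin{lemma}\label{lem:contracting}
    If $k=\kkbar$, then every algebraic monoid $\Gbar$ with zero has a contracting
    one-parameter subgroup.
\end{lemma}
\begin{proof}
    Let $\overline{T}\subset\Gbar$ be the closure of a maximal torus
    $T\subset\Group$. Every idempotent of $\Gbar$ is $\Group$-conjugate to an
    element of $\overline{T}$ by~\cite[Corollary~6.10]{Putcha}, see
    also~\cite[\S2.3]{Brion}. Hence $0\in\overline{T}$. The $T$-stable subalgebra
    $k[\overline{T}]\subset k[T]$ is generated by finitely many nontrivial
    characters $\chi_i$. They vanish at the $T$-fixed point $0$, so no nonempty
    product of them equals $1$. Therefore some one-parameter subgroup of $T$ pairs
    positively with every $\chi_i$, and such a subgroup is contracting.
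\end{proof}

\begin{example}
    The matrices $\left(\begin{smallmatrix} a & b\\ 0 & a^2\end{smallmatrix}\right)$
    form an algebraic monoid with zero. Its unit group has trivial center, so it
    is not Kempf. The diagonal torus is contracting.
\end{example}

\subsection{Equivariance is a closed condition}

In this subsection $H$ is a smooth connected affine group over $k$; in particular
$H$ is geometrically integral. It will be either $\Gmult$ or $\Group$. We prove two
lemmas. The first passes from formal to open neighbourhoods, and the second from
open neighbourhoods to the whole space.

Note that for an ideal $J$ of a ring $E$, every open neighbourhood of $V(J)$ in
$\Spec E$ contains one of the form $D(e)$ with $e\in 1+J$. Indeed, $J$ and the
ideal of the complement generate the unit ideal.

\begin{lemma}[formal identities]\label{lem:identity}
    Let $J_0\supset J_1\supset\ldots$ be ideals of a ring $E$ that have the same
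    radical and satisfy $\bigcap_n J_n=0$. Let $f,g$ be morphisms from an open
    neighbourhood of $V(J_0)\subset\Spec E$ to a scheme $X$. If $f$ and $g$ agree
    on every $\Spec E/J_n$, then they agree on an open neighbourhood of $V(J_0)$.
\end{lemma}
\begin{proof}
    The equalizer of $f$ and $g$ is locally closed and contains $V(J_0)$. So for
    some $e\in 1+J_0$ it meets $D(e)$ in a closed subscheme. Any element $b/e^m$
    of the ideal of this subscheme maps to zero in every $E/J_n$, where $e$ is a
    unit. Hence $b\in\bigcap_n J_n=0$, and $f=g$ on $D(e)$.
\end{proof}

The next proof is the usual argument by generic translation, which goes back to
Weil~\cite{Weil}.

\begin{lemma}[spreading]\label{lem:spreading}
    Let $Z$ and $X$ be $H$-schemes and let $f$ be a morphism from an open subset
    of $Z$ to $X$. Suppose that both sides of $f(hz)=hf(z)$ are defined and equal
    on an open subset $\Omega\subset H\times Z$. Let $W\subset Z$ be the
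    projection of $\Omega$, which is open, and suppose that the action map
    $H\times W\to Z$ is surjective. Then $f_{|W}$ extends to an $H$-equivariant
    morphism $Z\to X$.
\end{lemma}
\begin{proof}
    Let $P=\{(h,z)\ |\ hz\in W\}$. This is open in $H\times Z$ and the projection
    $P\to Z$ is a smooth surjection. We claim that the morphism
    $\psi\colon P\to X$ given by $\psi(h,z)=h^{-1}f(hz)$ descends to $Z$. Consider
    the open subset
    \[
        \Theta=\left\{(h,h_1,h_2,z)\ |\ (hh_i^{-1},h_iz)\in\Omega
        \mbox{ for } i=1,2\right\}\subset H\times(P\times_Z P).
    \]
    Over a geometric point $(h_1,h_2,z)$ of $P\times_Z P$, each of the two
    conditions defines a nonempty open set of $h$'s, because $h_iz\in W$. These
    two sets meet, as $H$ is geometrically irreducible. So
    $\Theta\to P\times_Z P$ is a smooth surjection. On $\Theta$ we have
    $f(hz)=hh_i^{-1}f(h_iz)$ for $i=1,2$, whence $\psi(h_1,z)=\psi(h_2,z)$.
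    By~\ref{D:maps} this equality holds on $P\times_Z P$, and there is a morphism
    $\varphi\colon Z\to X$ with
    \[
        \varphi(z)=h^{-1}f(hz)\quad\mbox{whenever } hz\in W.
    \]
    Taking $h=1$ shows that $\varphi$ extends $f_{|W}$. Finally, the triples
    $(h,g,z)$ with $hgz\in W$ form a smooth cover of the scheme $H\times Z$ of
    pairs $(g,z)$, and on this cover $\varphi(gz)=h^{-1}f(hgz)=g\varphi(z)$.
\end{proof}

We now adapt Drinfeld's proof that fixed loci are
closed~\cite[Proposition~1.2.2]{Drinfeld}.

\begin{proposition}\label{prop:closed}
    Let $V$ be an affine $H$-scheme, $X$ an $H$-scheme, $S$ a $k$-scheme with
    trivial action, and $\varphi\colon V\times S\to X$ any morphism over $k$. There
    is a closed subscheme $S'\subset S$ such that a morphism $T\to S$ factors
    through $S'$ if and only if the pullback $\varphi_T\colon V\times T\to X$ is
    $H$-equivariant. In particular, $X^H$ is a closed subscheme of $X$.
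\end{proposition}
\begin{proof}
    We may assume that $S$ and $T$ are affine. Let $\mathfrak{m}\subset k[H]$ be
    the ideal of the identity and let $H_n=\Spec k[H]/\mathfrak{m}^{n+1}$. The
    equation
    \begin{equation}\label{eq:equivariance}
        \varphi(hv,y)=h\varphi(v,y)
    \end{equation}
    defines a locally closed subscheme of $H_n\times V\times S$. It contains every
    point, so it is closed, given by an ideal of $k[H_n\times V]\otimes k[S]$.
    Expand the elements of this ideal in a $k$-basis of $k[H_n\times V]$. Let
    $S'\subset S$ be defined by all resulting coefficients, for all $n$. Then
    $T\to S$ factors through $S'$ exactly when~\eqref{eq:equivariance} holds on
    every $H_n\times V\times T$.

    This is certainly so if $\varphi_T$ is equivariant. Conversely, suppose that it
    is so. By Krull's theorem $\bigcap_n\mathfrak{m}^{n+1}=0$ in the Noetherian
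    domain $k[H]$, hence also $\bigcap_n(\mathfrak{m}^{n+1}\otimes k[V\times T])=0$.
    By Lemma~\ref{lem:identity}, equation~\eqref{eq:equivariance} holds on an open
    neighbourhood $\Omega$ of $1\times V\times T$. Lemma~\ref{lem:spreading} with
    $W=Z=V\times T$ shows that $\varphi_T$ is equivariant.

    For the last claim take $V=\Spec k$, let $S$ be the underlying scheme of $X$,
    and let $\varphi$ be the identity.
\end{proof}

\section{Formal $\Gmult$-equivariant maps}

Until Subsection~\ref{ssec:main} we assume that a contracting subgroup
$\lambda$ is defined over $k$. We fix a $\Group$-scheme $X$ and retain only the
actions of $\Gmult=\Spec k[s^{\pm1}]$ on $X$ and on $\Gbar$ given by $\lambda$. We
put $F=X^{\Gmult}$, a closed subscheme of $X$ by Proposition~\ref{prop:closed}.

\subsection{Setup}

The algebra $C=k[\Gbar]$ is graded by $C_d=\{c\ |\ c(\lambda(s)z)=s^dc(z)\}$. Since
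$\lambda$ extends to $s=0$ with $\lambda(0)=0$, we have $C_d=0$ for $d<0$ and
$C_0=k$, and $C_{>0}$ is the ideal of the point $0$. Each $C_d$ is finite
dimensional, as $C$ is finitely generated. Put $\Gbar_n=\Spec C/C_{>n}$ and define
\begin{align*}
    Y(S)&=\left\{\Gmult\mbox{-equivariant morphisms }
        \varphi\colon\Gbar\times S\to X\right\},\\
    \Yhat(S)&=\left\{\mbox{compatible sequences of }\Gmult\mbox{-equivariant
        morphisms }\varphi_n\colon\Gbar_n\times S\to X,\ n\geq0\right\}.
\end{align*}
Both functors are Zariski sheaves. Restriction gives maps $Y\to\Yhat\to F$.

To describe $\Yhat$ in coordinates, take any affine open $U=\Spec A\subset X$ and
let $I\subset A$ be the ideal of $U\cap F$. The open set
$\{(s,x)\in\Gmult\times U\ |\ sx\in U\}$ contains $\Gmult\times V(I)$, so it
contains $D(Q)$ for some $Q\in 1+I[s^{\pm1}]$. On $D(Q)$ the action is a
homomorphism
\begin{equation}\label{eq:coaction}
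    \sigma\colon A\to A[s^{\pm1}]_Q,\qquad\mbox{with }
    \sigma(a)\equiv a \pmod{I}\mbox{ for all } a\in A.
\end{equation}
Thus $\sigma(I)\subset I\cdot A[s^{\pm1}]_Q$. Since $Q$ is a unit modulo $I^{n+1}$,
the map $\sigma$ induces $A/I^{n+1}\to(A/I^{n+1})[s^{\pm1}]$. In other words, the
subscheme $\Spec A/I^{n+1}$ of $X$ is $\Gmult$-stable, although $U$ need not be. So
the rings $A/I^{n+1}$ carry compatible $\mathbb{Z}$-gradings, and $A/I$ sits in
degree zero.

For a $k$-algebra $R$ let $\Lambda=C\otimes R$, graded by $\Lambda_d=C_d\otimes R$.
We write its completion using a variable $t$ that records the degree:
\[
    \Lhat=\lim_n\Lambda/\Lambda_{>n}
    =\Big\{\sum_{d\geq0}c_dt^d\ \Big|\ c_d\in\Lambda_d\Big\}\subset\Lambda[[t]].
\]
The completion map $\Lambda\to\Lhat$ sends $c\in\Lambda_d$ to $ct^d$. It is
injective, and its image consists of those elements of $\Lhat$ that are
polynomials in $t$.

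\begin{lemma}\label{lem:coordinates}
    The $R$-points of $\Yhat$ lying over $U\cap F$ correspond naturally to the
    $k$-algebra homomorphisms $A\to\Lhat$, written $a\mapsto a(t)=\sum_d a_dt^d$,
    such that for every $d\geq 0$
    \begin{equation}\label{eq:graded}
        a_d=0\quad\mbox{whenever the class of } a \mbox{ in } A/I^{d+1}
        \mbox{ has zero component in degree } d.
    \end{equation}
\end{lemma}
\begin{proof}
    Let $(\varphi_n)$ be such a point. As $\Gbar_n$ is a thickening of $0$, the map
    $\varphi_n$ lands in $U$ and is a homomorphism $A\to\Lambda/\Lambda_{>n}$. It
    sends $I$ into positive degrees, so it kills $I^{n+1}$. Hence the points in
    question are the compatible sequences of graded homomorphisms
    $A/I^{n+1}\to\Lambda/\Lambda_{>n}$. The limit of such a sequence
    satisfies~\eqref{eq:graded}.

    Conversely, \eqref{eq:graded} for $d=0$ says that $I$ is sent into positive
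    degrees, so we get homomorphisms $A/I^{n+1}\to\Lambda/\Lambda_{>n}$. They are
    graded: if the class of $a$ in $A/I^{n+1}$ is homogeneous of degree $e$,
    then~\eqref{eq:graded} gives $a_d=0$ for all $d\leq n$ other than $e$.
\end{proof}

\subsection{Representability of the formal functor}

As in~\cite{JS19, JS21}, finite generation below is an instance of the graded
Nakayama lemma.

\begin{proposition}\label{prop:formal}
    The functor $\Yhat$ is a scheme affine over $F$. If $X$ is locally Noetherian,
    then $\Yhat\to F$ is of finite type.
\end{proposition}
\begin{proof}
    Since $\Yhat$ is a Zariski sheaf, it suffices to work over $U\cap F$. Choose a
    basis of each $C_d$ and treat the coordinates of all $a_d\in C_d\otimes R$, for
    $a\in A$ and $d\geq0$, as unknowns. The conditions of
    Lemma~\ref{lem:coordinates} are polynomial equations in these unknowns. So the
    part of $\Yhat$ over $U\cap F$ is an affine scheme $\Spec B$, and $B$ is
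    generated by the coordinates of the universal elements $a_d\in C_d\otimes B$.
    The map to $U\cap F$ is given by $a\mapsto a_0\in B$.

    Suppose that $I=(x_1,\ldots,x_r)$. Then $I/I^2$ is a finitely generated graded
    module over the degree zero ring $A/I$, so it vanishes in all degrees above
    some $N$. Let $B'\subset B$ be the $A/I$-subalgebra generated by the finitely
    many coordinates of the $(x_i)_d$ with $d\leq N$. We show by induction on $d$
    that $a_d\in C\otimes B'$ for all $a\in A$, which gives $B'=B$.

    The case $d=0$ is clear, so let $d>0$. By~\eqref{eq:graded}, we may assume that
    the class of $a$ in $A/I^{d+1}$ is homogeneous of degree $d$. Then $a\in I$,
    and for $d>N$ even $a\in I^2$. Write $a=\sum_i b_ix_i$, with all $b_i\in I$ if
    $d>N$. Since $(x_i)_0=0$, we have
    \[
        a_d=\sum_i (b_i)_0\,(x_i)_d+\sum_i\sum_{0<e<d}(b_i)_{d-e}\,(x_i)_e.
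    \]
    The second sum lies in $C\otimes B'$ by induction. The first lies there if
    $d\leq N$ and vanishes if $d>N$.
\end{proof}

\subsection{Algebraization}

The following lemma is the heart of the proof. We regard $\Lambda[[t]][s^{\pm1}]$
as the subring of $\Lambda[s^{\pm1}][[t]]$ consisting of the series that involve
only finitely many powers of $s$. The \emph{diagonal} of such a series
$\sum_{i,j}Q_{ij}s^it^j$ is $\sum_i Q_{ii}t^i$. It is a polynomial.

\begin{lemma}[the diagonal is a denominator]\label{lem:diagonal}
    Let $\Lambda$ be any commutative ring. Suppose that $a\in\Lambda[[t]]$ and
    $P,Q\in\Lambda[[t]][s^{\pm1}]$ satisfy
    \[
        Q^m\cdot a(st)=P\quad\mbox{in }\Lambda[s^{\pm1}][[t]]
    \]
    for some $m\geq1$. Let $q$ be the diagonal of $Q$. Then $q^Na\in\Lambda[t]$ for
    some $N$.
\end{lemma}
\begin{proof}
    Pass to the variables $u=st$ and $t$, so that $s^it^j=u^it^{j-i}$. The given
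    equation takes place in the subring $\Lambda[[u,t]][u^{-1},t^{-1}]$ of
    $\Lambda[s^{\pm1}]((t))$, where it reads $Q^m\cdot a(u)=P$. Only finitely many
    powers of $u$ occur in $P$ and $Q$. So $P$ and $Q$ are Laurent series in $t$
    with coefficients in $L=\Lambda[u^{\pm1}]$, and the coefficient of $t^0$ in $Q$
    is $q(u)$.

    The series $a(u)$ does not involve $t$. Comparing coefficients of powers of
    $t$, we find that every coefficient of $Q^m\in L((t))$ lies in the ideal
    \[
        \mathfrak{d}=\{r\in L\ |\ r\cdot a(u)\in L\}.
    \]
    Let $\mathfrak{p}\supset\mathfrak{d}$ be a prime of $L$. Then $Q^m$ vanishes in
    the domain $(L/\mathfrak{p})((t))$, hence so does $Q$, and so
    $q(u)\in\mathfrak{p}$. It follows that $q(u)^N\in\mathfrak{d}$ for some $N$.
    Thus $q(u)^Na(u)\in L\cap\Lambda[[u]]=\Lambda[u]$.
\end{proof}

\begin{proposition}[rationality]\label{prop:rational}
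    Let $S=\Spec R$ and let $(\varphi_n)\in\Yhat(S)$ lie over $U\cap F$. Then there
    is a morphism $f$ from an open neighbourhood of $0\times S\subset\Gbar\times S$
    to $U$ that restricts to $\varphi_n$ on every $\Gbar_n\times S$.
\end{proposition}
\begin{proof}
    Let $\Lambda=C\otimes R$ and let $A\to\Lhat$ be the homomorphism from
    Lemma~\ref{lem:coordinates}. Applying it to the coefficients of the Laurent
    polynomial $Q$ from~\eqref{eq:coaction}, we get $Q(s,t)\in\Lhat[s^{\pm1}]$ with
    $Q(s,0)=1$. The diagonal of $Q(s,t)$ is a polynomial that lies in $\Lhat$ and
    has constant term $1$. So it is the image of an element $q\in1+\Lambda_{>0}$
    and is a unit of $\Lhat$. The completion map therefore extends to an embedding
    $\Lambda_q\subset\Lhat$.

    Take $a\in A$ and write $\sigma(a)=P/Q^m$ with $P\in A[s^{\pm1}]$ and $m\geq1$.
    Pull back $a$ along both sides of the identity $\varphi_n(sz)=s\varphi_n(z)$.
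    Modulo $t^{n+1}$, the left side gives $a(st)$ and the right side gives
    $P(s,t)/Q(s,t)^m$. This holds for every $n$, so
    \[
        Q(s,t)^m\cdot a(st)=P(s,t)\quad\mbox{in }\Lambda[s^{\pm1}][[t]].
    \]
    By Lemma~\ref{lem:diagonal}, for some $N$ the element $q^Na(t)$ of $\Lhat$ is a
    polynomial in $t$, so $a(t)\in\Lambda_q$. As $q$ does not depend on $a$, the
    homomorphism $A\to\Lhat$ factors through $\Lambda_q$. This is the required
    morphism $f\colon D(q)\to U$.
\end{proof}

\begin{example}
    Let $\Gbar=\mathbb{A}^1=\Spec k[z]$ and let $X$ be $\mathbb{P}^1$ with $0$ and
    $\infty$ glued to a node. The node has no $\Gmult$-stable affine neighbourhood.
    For $U=X\setminus\{1\}$ we may take
    \[
        Q=\frac{(1-sz)(1-s^{-1}z)}{(1-z)^2}=1+(2-s-s^{-1})(z+2z^2+3z^3+\ldots).
    \]
    Along the formal branch at $z=0$ the diagonal gives $q=1-z$. Indeed, the
    functions on $U$ have poles only at $z=1$.
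\end{example}

\begin{theorem}[algebraization]\label{thm:algebraization}
    The restriction map $Y\to\Yhat$ is an isomorphism.
\end{theorem}
\begin{proof}
    It suffices to compare points with values in $S=\Spec R$. Put
    $Z=\Gbar\times S=\Spec\Lambda$. For every open neighbourhood $W\subset Z$ of
    $0\times S$, the smooth map $\Gmult\times W\to Z$ given by the action is
    surjective. Indeed, for a geometric point $z$ of $Z$, the set of
    $s\in\mathbb{A}^1$ with $\lambda(s)z\in W$ is open and contains $0$, so it
    meets $\Gmult$.

    \emph{Injectivity.} Two elements of $Y(S)$ with the same image in $\Yhat(S)$
    agree on some such $W$, by Lemma~\ref{lem:identity} for the ideals
    $\Lambda_{>n}\subset\Lambda$. By equivariance their pullbacks to
    $\Gmult\times W$ agree, so they are equal by~\ref{D:maps}.

    \emph{Surjectivity.} Let $(\varphi_n)\in\Yhat(S)$. By injectivity, preimages
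    found locally on $S$ glue. So we may assume that $\varphi_0$ lands in an affine
    open $U\subset X$ and take $f$ from Proposition~\ref{prop:rational}. The
    morphisms $f(sz)$ and $sf(z)$ are defined near $\Gmult\times0\times S$ and
    agree on every $\Gmult\times\Gbar_n\times S$. By Lemma~\ref{lem:identity} for
    the ideals $\Lambda_{>n}[s^{\pm1}]\subset\Lambda[s^{\pm1}]$, they agree on an
    open neighbourhood $\Omega$ of $\Gmult\times0\times S$. The projection
    $W\subset Z$ of $\Omega$ is an open neighbourhood of $0\times S$. By
    Lemma~\ref{lem:spreading}, the map $f_{|W}$ extends to some $\varphi\in Y(S)$.
    Since $W$ contains every $\Gbar_n\times S$, the image of $\varphi$ in
    $\Yhat(S)$ is $(\varphi_n)$.
\end{proof}

\subsection{Main proof}\label{ssec:main}

It remains to restore the action of $\Group$ and the base field.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
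    By Proposition~\ref{prop:closed}, the functor $X^{\Group}$ is a closed
    subscheme of $X$.

    Suppose first that a contracting subgroup is defined over $k$. By
    Proposition~\ref{prop:formal} and Theorem~\ref{thm:algebraization}, the functor
    $Y$ is a scheme affine over $F$, and of finite type over $F$ if $X$ is locally
    Noetherian. Apply Proposition~\ref{prop:closed} with $H=\Group$ to the
    universal morphism $\Gbar\times Y\to X$. It shows that the subfunctor
    $\Xplus\subset Y$ is a closed subscheme. Hence $\Xplus\to F$ is affine, and of
    finite type if $X$ is locally Noetherian. This map factors as $\pi_X$ followed
    by the closed immersion $X^{\Group}\subset F$, so $\pi_X$ has the same
    properties.

    In general a contracting subgroup exists over $\kkbar$, by definition if
    $\Gbar$ is Kempf and by Lemma~\ref{lem:contracting} otherwise. Since $\Gbar$ is
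    of finite type, this subgroup is defined over a finite extension $k'$ of $k$.
    If $X$ is locally Noetherian, then so is $X_{k'}$, being finite over $X$. The
    functor $\Xplus$ is an fppf sheaf by~\ref{D:maps}, and the pullback of $\pi_X$
    along the fppf cover $(X^{\Group})_{k'}\to X^{\Group}$ is the limit map of the
    $\Group_{k'}$-scheme $X_{k'}$. The theorem now follows from the previous case
    and~\ref{D:affine}.
\end{proof}

\end{document}
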